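\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\IL}{\mathsf{IL}}
\newcommand{\Ty}{\mathsf{Ty}_2}
\newcommand{\Cod}{\mathsf{Cod}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title[Intensional logic and two-sorted type theory]{Intensional logic and two-sorted type theory in the Henkin semantics: conservation, inexpressibility, and finite models}
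\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montague's intensional logic $\IL$ is compared with Gallin's two-sorted type theory $\Ty$ in the Henkin semantics. Both systems are taken as Gallin axiomatized them, and so without description axioms. It is shown that (i)~$\Ty$ is conservative over $\IL$, and that (ii)~Zimmermann's theorem on the equal expressive power of the two systems fails, although a conservative axiom scheme restores it. This answers Zimmermann's 1989 question for the original systems. The extent of the failure is then determined. With one individual and finitely many states, truth in $\IL$ is decidable, whereas single sentences of $\Ty$ define exactly the co-recursively enumerable classes of finite structures. This happens even though every type has a finite domain in the models concerned. Further, $\Ty$ is undecidable already when there are exactly two states. The last two results apply to Church's simple theory of types itself, and they yield a finitely axiomatized, essentially undecidable theory whose models are finite at every type.
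\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Possible worlds, or \emph{states}, can enter type theory in two ways. In Montague's intensional logic $\IL$ they stay in the background, and they are reached only through the operators which form and evaluate intensions.\footnote{\cite{Mon74}, \cite[Chapter 1]{Gal75}.} In Gallin's $\Ty$, which is Church's simple theory of types with an extra atomic type for states, they are objects like any other.\footnote{\cite[\S 8]{Gal75}.} The second system extends the first in two directions: it has infinitely many variables for states, and it has types for functions whose values are states. Zimmermann proved that in the standard semantics neither extension adds anything. A term of $\Ty$ whose type, constants and free variables are available in $\IL$ is equivalent to a term of $\IL$. He then asked what happens in the Henkin semantics, which is the semantics that matches the two deductive calculi.\footnote{\cite[\S 4.2]{Zim89}. See \cite[\S 1]{Wal26} for the background to the question.}

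Walsh has recently given an affirmative answer for the underlying simply-typed lambda calculi, which have neither identity nor quantifiers \cite[Theorems 1.1--1.4]{Wal26}. For the full systems he announces, for a companion paper, an affirmative answer given suitable description axioms and description constants, and he reports that matters are less simple otherwise.\footnote{I know the companion paper only from the account of it in \cite[\S 1]{Wal26}. No novelty is claimed for the case with descriptions, which is recovered in Proposition~\ref{prop:des}, and the companion may overlap further with Theorems~\ref{thm:cons}--\ref{thm:inexp}.} But descriptions are not among the axioms of Gallin's calculi, and Andrews showed that they are independent in Church's type theory \cite{And72}. This paper answers the question for the systems as they stand. From now on, \emph{model} means Henkin model.

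The deductive half of the answer is affirmative (proven in \S\ref{sec:translation}):

\begin{thm}[Conservation of $\Ty$ over $\IL$]\label{thm:cons}
Every model of $\IL$ is, once its indiscernible states are identified, the reduct of a model of $\Ty$. Hence a formula of $\IL$ follows from a set of formulas of $\IL$ in $\Ty$ iff it does so in $\IL$.
\end{thm}

\noindent The expansion used in the proof can be axiomatized, and Zimmermann's theorem holds for the resulting conservative extension (proven in \S\ref{sec:cod}):

\begin{thm}[Expressibility under the coding axioms]\label{thm:cod}
There is a computable set $\Cod$ of sentences of $\Ty$ with the following properties.
\begin{enumerate}
\item Each model of $\IL$ without distinct indiscernible states has exactly one expansion to a model of $\Cod$.
\item If the type and the free variables of a term of $\Ty$ are those of a term of $\IL$, then some term of $\IL$ has the same denotation in all models of $\Cod$.
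\end{enumerate}
\end{thm}

For $\Ty$ itself, the expressive half of the answer is negative. It stays negative however much one assumes on the modal side, short of giving up modality (proven in \S\ref{sec:inexp}):

\begin{thm}[Inexpressibility of $\Ty$ in $\IL$]\label{thm:inexp}
Let $\Gamma$ be a set of sentences of $\IL$ which includes the description axioms for the atomic types other than the type of states. Then every sentence of $\Ty$ is equivalent in all models of $\Gamma$ to a sentence of $\IL$ iff $\Gamma$ implies that there is only one state. In particular, some sentence of $\Ty$ is not equivalent in all models to any sentence of $\IL$.
\end{thm}

One might suspect that the failure is confined to a few stray sentences. The two main results of the paper show otherwise. Call a model \emph{bare} if it has just one individual. Fix a finite signature of relations on states. Say that a finite structure $\A$ in this signature \emph{carries} a sentence if $\A$ is the structure on the states of some bare model of the sentence. In such a model every type has a finite domain. The structures which carry a sentence of $\IL$ form a decidable class, because the models are forced to be standard. Church's theory with descriptions behaves in the same way \cite[Theorem 5404]{And02}. In contrast, one has the following (proven in \S\ref{sec:core}):

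\begin{thm}[Finite models capture co-recursive enumerability]\label{thm:core}
A class of finite structures consists of exactly those which carry some one sentence of $\Ty$ iff it is closed under isomorphism and its complement is recursively enumerable.
\end{thm}

\noindent Three consequences are drawn in \S\ref{sec:apps}. First, some sentence of $\Ty$ does not even have the same $\IL$-consequences as any sentence of $\IL$. Second, satisfiability in finite models is $\Sigma^0_2$-complete, which is one jump above Trakhtenbrot's theorem. Third, some consistent sentence has only models which are finite at every type, and yet all its consistent extensions are undecidable.

The proof of Theorem~\ref{thm:core} needs many states. Undecidability needs only two (proven in \S\ref{sec:two}):

\begin{thm}[Undecidability with two states]\label{thm:two}
For each $n\geq 2$, it is undecidable whether a sentence of $\Ty$ holds in all bare models with exactly $n$ states. It is also undecidable whether a sentence of $\Ty$ is equivalent in all models to a sentence of $\IL$.
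\end{thm}

\noindent The bound on $n$ is optimal, since a bare model with one state is standard.\footnote{Cf. \cite{Hen63} and \cite[Lemma 4.2]{Ste26}.} The sentences constructed for Theorems~\ref{thm:core}--\ref{thm:two} mention only states and truth-values. If the states are read as individuals, these are therefore theorems about the Henkin models of Church's simple theory of types, with extensionality and without descriptions.

The proofs draw on earlier work as follows. Gallin already coded $\Ty$ into $\IL$, preserving standard validity \cite[p. 105]{Gal75}. Our codes for states are evaluation functionals, which Walsh uses to simulate a second state variable \cite[\S 4.4]{Wal26}. They are extended to higher types by the usual method of partial equivalence relations. The nonstandard models are extensional collapses in the manner of Gandy \cite{Gan56}, and the use of nonstandard models to refute descriptions is due to Andrews \cite{And72}. The idea of encoding word problems into definability over a finite set is Loader's \cite{Loa01a}, and Joly carried out an encoding at a fixed type \cite{Jol03}. Those results concern closed terms in standard frames. Here every element of the model is available as a parameter and the frame itself varies, so we give a new encoding. It is based on the expansion of labelled graphs, as in the theory of path constraints \cite{AV99}. Theorem~\ref{thm:two} is obtained by a reduction from Loader's theorem on finitary PCF \cite{Loa01b}.

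These results bear on the suggestion that one may treat explicit reference to states as a mere instrument \cite[\S 1]{Wal26}. By Theorem~\ref{thm:cons} the instrument is safe for Montague's logic. This was not a foregone conclusion, since for another higher-order modal language Benzm\"uller has exhibited a failure of conservation \cite{Ben26}. By Theorem~\ref{thm:core}, however, the instrument is much more than a change of notation.

The plan is as follows. In \S\ref{sec:systems} the two systems and their models are defined. In \S\ref{sec:conservation} the canonical expansion is constructed, and Theorems~\ref{thm:cons}--\ref{thm:cod} are proven. In \S\ref{sec:collapse} other expansions are obtained by collapsing, and Theorem~\ref{thm:inexp} is proven. In \S\ref{sec:finite} rewriting systems are represented in finite models, which gives Theorem~\ref{thm:core}. In \S\ref{sec:two} Theorem~\ref{thm:two} is proven. Two problems are left open, namely Question~\ref{qu:nodes} and Question~\ref{qu:least}.

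\section{The modal and the two-sorted theories of types}\label{sec:systems}

We follow \cite{Wal26} in presenting $\IL$ through its image in $\Ty$.

\subsection{Types and terms}

\begin{defi}[Types]
The \emph{atomic types} are the \emph{state type} $S$ and finitely many \emph{entity types}, one of which is the type $T$ of truth-values. The \emph{types} are generated from these by $\to$.

The \emph{regular} types form the least collection which contains the entity types, and which contains $A\to B$ whenever $B$ is regular and $A$ is either regular or $S$. A type is \emph{modal} if it is regular or $S$, and it is \emph{irregular} otherwise. A type is \emph{pure} if $S$ is the only atomic type in it.

Each type has the form $A_1\to\cdots\to A_k\to C$ for a unique atomic $C$, called its \emph{target}. We write $S^k\to A$ for $S\to\cdots\to S\to A$ with $k\geq 0$ arguments of type $S$.
\end{defi}

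\begin{exa}[Two choices of entity types]
If the entity types are $T$ and a type of individuals, then the regular types are Montague's. If $T$ is the only entity type and $S$ is read as the type of individuals, then the modal types are those of relational type theory, and the types are Church's.
\end{exa}

\begin{defi}[Terms]
Fix a signature of constants of modal types. The terms of $\Ty$ are the simply-typed lambda terms over this signature together with an identity constant $Q_A:A\to A\to T$ for each type $A$. For $1\leq\theta\leq\omega$, the terms of $\IL_\theta$ are those in which every subterm has modal type, $Q_S$ does not occur, and only the first $\theta$ variables of type $S$ occur. A \emph{formula} is a term of type $T$, and a \emph{sentence} is a closed formula.
\end{defi}

We write $M=N$ for $Q_AMN$. The connectives and quantifiers are defined from identity as in \cite{Hen63,Gal75}. In particular $\forall x\,\varphi$ is $(\lambda x.\varphi)=(\lambda x.\top)$, so that $\IL_\theta$ can quantify over states. Montague's $\IL$ is $\IL_1$: intensions are formed by abstraction on the one state variable and evaluated by application to it, and the non-logical constants have types $S\to A$.

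\subsection{Semantics}

\begin{defi}[Model]
A \emph{model} $\M$ of one of the systems consists of a non-empty set $\M(A)$ for each of its types, and a value for each of its constants, such that:
\begin{enumerate}
\item $\M(A\to B)$ is a set of functions from $\M(A)$ to $\M(B)$, and $\M(T)=\{0,1\}$;
\item the value of each $Q_A$ is the characteristic function of identity on $\M(A)$;
\item under every assignment $\rho$, the usual clauses give each term $M:A$ a denotation $\db{M}_{\M,\rho}$ in $\M(A)$.
\end{enumerate}
The model is \emph{standard} if $\M(A\to B)$ always contains all functions, and it is \emph{bare} if each entity type other than $T$ has exactly one element. The \emph{reduct} of a model of $\Ty$ is its restriction to the modal types, and the model is an \emph{expansion} of its reduct.
\end{defi}

By \emph{definable} we mean definable by a formula with parameters. By abstraction, a model contains the characteristic function of each definable relation. We use three known results.

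The first is completeness. Consequence over these models coincides with derivability in Gallin's calculi for $\IL$ and $\Ty$, and so validity is recursively enumerable \cite{Hen50}, \cite[\S\S 3, 8]{Gal75}.

The second is the basic lemma on logical relations \cite[\S 3.3]{BDS13}. Given relations between the atomic domains of two models, relate $f$ to $g$ at a function type iff they send related arguments to related values. Then a term has related denotations whenever its free variables and constants have related values.

The third says that the number of state variables does not matter.

\begin{thm}[{Walsh \cite[Theorems 1.1--1.2]{Wal26}}]\label{thm:walsh}
The systems $\IL_\theta$ and $\IL_\omega$ have the same models. Each term of $\IL_\omega$ whose free variables belong to $\IL_\theta$ has the same denotation, in all models, as a term of $\IL_\theta$ with the same free variables.
\end{thm}

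\noindent Walsh allows an arbitrary signature, and we apply his theorems with the identity constants included in it. Accordingly we work in $\IL_\omega$ and drop the subscript.

\subsection{Separated models and finite models}

Write $i\doteq j$ for the formula $\forall p{:}S\to T\,(pi=pj)$ of $\IL$. States which satisfy it are \emph{indiscernible}. A model of $\IL$ is \emph{separated} if indiscernible states are identical. Reducts are separated, because of $Q_S$.

\begin{lem}[Identifying indiscernibles]\label{lem:sep}
Every model $\M$ of $\IL$ has a separated quotient, in which the same formulas hold under corresponding assignments.
\end{lem}
\begin{proof}
If $i,j$ are indiscernible and $f\in\M(S\to B)$, then the predicate $\lambda k.(fk=fi)$ shows that $f(i)=f(j)$. Hence we may define maps $\pi_A$ on $\M(A)$ as follows. The map $\pi_S$ is the quotient map, $\pi_E$ is the identity for entity types $E$, and $\pi_{A\to B}(f)$ is the function $\pi_A(x)\mapsto\pi_B(f(x))$. Take the images as the new domains. For regular $A$ the map $\pi_A$ is a bijection, so identity is preserved. By induction on terms, $\pi$ sends denotations under $\rho$ to denotations under $\pi\circ\rho$.
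\end{proof}

\begin{lem}[Finitely many states]\label{lem:fin}
Let $\M$ be a separated model of $\IL$ with finitely many states. Then $\M$ contains the characteristic function of every relation on states. If $\M$ is bare, then it is standard.
\end{lem}
\begin{proof}
A relation on finite domains is defined by a disjunction of conjunctions of equations with parameters, where $\doteq$ is used for states. This gives the first claim. In a bare model all domains are finite, so it also handles the regular types with target $T$. Any other regular type has exactly one element.
\end{proof}

Let $\delta_n$ be the sentence of $\IL$ which says that the model is bare and has exactly $n$ states up to indiscernibility. By the two lemmas, it is decidable, given $n$ and a sentence of $\IL$, whether that sentence is consistent with $\delta_n$.

\section{Conservation and expressibility}\label{sec:conservation}

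Fix a separated model $\M$ of $\IL$. The obvious way to expand $\M$ is to let a function into $S$ be any functional relation in $\M$. But composing such a function with an intension may give an individual-valued function which $\M$ lacks. We therefore represent a state by the operations of evaluating intensions at it, with one operation for each entity type.

\subsection{Codes}

We use lists in place of product types. If $\vec A$ and $\vec B=(B_1,\ldots,B_m)$ are lists of regular types, then $\vec A\to\vec B$ is the list whose $j$-th entry is the curried type $\vec A\to B_j$. Application and abstraction of lists of terms are likewise performed entry by entry. In what follows, $E$ ranges over all the entity types, including $T$.

\begin{defi}[Code types]
To each type $A$ we assign a list $A^*$ of regular types. If $A$ is regular, then $A^*$ is the one-element list $A$. The list $S^*$ is $((S\to E)\to E)_E$. If $A\to B$ is irregular, then $(A\to B)^*$ is $A^*\to B^*$.

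For a term $u:S$, let $\varepsilon(u)$ be the list $(\lambda U{:}S\to E.\,Uu)_E$, which has type $S^*$.
\end{defi}

\begin{defi}[The canonical expansion]\label{def:canon}
We define sets $\M^+(A)$ together with a relation $\vec a\Vdash x$, read ``$\vec a$ is a code of $x$'', where $\vec a$ is a list of elements of $\M$ of type $A^*$.
\begin{enumerate}
\item For regular $A$, let $\M^+(A)=\M(A)$, and let $a\Vdash x$ iff $a=x$.
\item Let $\M^+(S)=\M(S)$, and let $\vec a\Vdash i$ iff $\vec a=\varepsilon(i)$.
\item Suppose that $A\to B$ is irregular and that $F$ is a function from $\M^+(A)$ to $\M^+(B)$. Let $\vec f\Vdash F$ iff $\vec f\vec a\Vdash F(x)$ whenever $\vec a\Vdash x$. Let $\M^+(A\to B)$ consist of the functions which have a code.
\end{enumerate}
\end{defi}

\noindent These sets are non-empty, since constant functions have codes.

\begin{lem}\label{lem:codes}
Every element of $\M^+(A)$ has a code, and no list is a code of two elements. Further, there is a formula $\vec a\approx_A\vec b$ of $\IL$, independent of $\M$, which holds iff $\vec a,\vec b$ are codes of one and the same element.
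\end{lem}
\begin{proof}
Codes exist by definition. We prove the rest by induction on $A$. For regular $A$, use $a=b$. For $S$, the entry of $\varepsilon(i)$ with index $T$ determines $i$, since $\M$ is separated; and we use the formula $\exists i\,(\vec a=\varepsilon(i)\wedge\vec b=\varepsilon(i))$.

For irregular $A\to B$, a code of $F$ determines each $F(x)$, since $x$ has a code. We let $\vec f\approx_{A\to B}\vec g$ be
\[
\forall\vec a\,\forall\vec b\,(\vec a\approx_A\vec b\to\vec f\vec a\approx_B\vec g\vec b).
\]
This holds if $\vec f,\vec g$ code the same function. Conversely, if it holds, then for each $x$ all the lists $\vec f\vec a$ and $\vec g\vec b$ with $\vec a,\vec b\Vdash x$ code a single element $F(x)$. Then $\vec f,\vec g$ both code $F$.
\end{proof}

\subsection{The translation}\label{sec:translation}

Given a term of $\Ty$, choose for each variable $x:A$ in it a list $x^*$ of distinct variables of type $A^*$. We take $x^*$ to be $x$ if $A$ is regular, and otherwise we take fresh variables, with different $x$ receiving disjoint lists.

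\begin{defi}[Translation from $\Ty$ to $\IL$]\label{def:trans}
For each subterm $M:A$ we define a list $M^*:A^*$ of terms of $\IL$. The variables $i,j,\vec z$ below are fresh.
\begin{enumerate}
\item A variable $x$ is sent to $x^*$. A constant $c$ of the signature is sent to itself if its type is regular, and to $\varepsilon(c)$ if its type is $S$.
\item The constant $Q_A$ is sent to itself if $A$ is regular, to $\lambda ij.(i\doteq j)$ if $A$ is $S$, and to $\lambda\vec a\vec b.(\vec a\approx_A\vec b)$ if $A$ is irregular.
\item Suppose $F$ has type $S\to B$, where $B$ is regular with target $E$. Then
\[
(FN)^*\equiv\lambda\vec z.\,N^*_E(\lambda i.\,F^*i\vec z),
\]
where $\vec z$ lists the arguments of $B$, and $N^*_E$ is the entry of $N^*$ with index $E$. In all other cases $(FN)^*\equiv F^*N^*$.
\item Suppose $x$ has type $S$ and $L$ has regular type. Then
\[
(\lambda x.L)^*\equiv\lambda i.\,(\lambda x^*.L^*)\,\varepsilon(i).
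\]
In all other cases $(\lambda x.L)^*\equiv\lambda x^*.L^*$.
\end{enumerate}
\end{defi}

In $\M^+$, interpret the signature as in $\M$, and interpret each $Q_A$ by identity.

\begin{prop}[Translations denote codes]\label{prop:trans}
Let $\rho,\rho^*$ be assignments in $\M^+,\M$ respectively, such that $\rho^*(x^*)\Vdash\rho(x)$ for each free variable $x$ of $M:A$. Then the denotation of $M$ under $\rho$ is well-defined and belongs to $\M^+(A)$, and
\[
\db{M^*}_{\M,\rho^*}\Vdash\db{M}_{\M^+,\rho}.
\]
\end{prop}
\begin{proof}
The proof is by induction on $M$. Variables and constants of the signature are immediate. For $Q_S$ we use that $\M$ is separated, and for $Q_A$ with $A$ irregular we use Lemma~\ref{lem:codes}.

Consider $FN$. If the type of $F$ is irregular, then Definition~\ref{def:canon}(3) applies. If $F$ and $N$ both have regular type, then the codes are the elements themselves. In the remaining case $N$ denotes a state $k$, and $N^*$ denotes $\varepsilon(k)$. The term in Definition~\ref{def:trans}(3) then has the value of $\lambda\vec z.F^*k\vec z$, which is the value of $F$ at $k$.

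Consider $\lambda x.L$ of type $A\to B$. Every $y\in\M^+(A)$ has a code. So by the induction hypothesis, $F(y)=\db{L}_{\M^+,\rho[x:=y]}$ defines a function from $\M^+(A)$ to $\M^+(B)$. Moreover, the denotation $\vec f$ of $\lambda x^*.L^*$ satisfies $\vec f\vec a\Vdash F(y)$ whenever $\vec a\Vdash y$. If $A\to B$ is irregular, this says that $\vec f\Vdash F$. If $A,B$ are regular, it says that $\vec f$ is $F$. If $A$ is $S$ and $B$ is regular, it says that $F(k)=\vec f\varepsilon(k)$ for every state $k$, so that $F$ is the denotation in $\M$ of the term in Definition~\ref{def:trans}(4). In each case $F$ belongs to $\M^+(A\to B)$ and has the required code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Proposition~\ref{prop:trans}, $\M^+$ is a model of $\Ty$, and by construction its reduct is $\M$. With Lemma~\ref{lem:sep}, this turns any countermodel in $\IL$ into a countermodel in $\Ty$. Taking reducts gives the converse. By completeness, the conclusion holds for derivability as well as for consequence.
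\end{proof}

\subsection{The coding axioms}\label{sec:cod}

The three clauses of Definition~\ref{def:canon} can be written out as formulas $\mathrm{Code}_A(\vec a,x)$ of $\Ty$.

\begin{defi}[Coding axioms]
The set $\Cod$ contains, for each irregular type $A$, the sentence
\[
\forall x\,\exists\vec a\;\mathrm{Code}_A(\vec a,x)\ \wedge\ \forall\vec a\,\big(\vec a\approx_A\vec a\to\exists x\;\mathrm{Code}_A(\vec a,x)\big).
\]
\end{defi}

\begin{proof}[Proof of Theorem~\ref{thm:cod}]
For (1), let $\K$ be an expansion of $\M$. Suppose that $\K$ and $\M^+$ agree at $A$ and $B$, and that $\mathrm{Code}_A,\mathrm{Code}_B$ define $\Vdash$ in $\K$. If $A\to B$ is irregular, then $\mathrm{Code}_{A\to B}$ expresses $\Vdash$ for the functions in $\K(A\to B)$. So the two conjuncts of its coding axiom express the two inclusions between $\K(A\to B)$ and $\M^+(A\to B)$. By induction on types, $\K\models\Cod$ iff $\K=\M^+$.

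For (2), first let $M$ have regular type, and let $x_1,\ldots,x_k$ be its free variables of type $S$. By Proposition~\ref{prop:trans}, the term
\[
(\lambda x_1^*\cdots x_k^*.\,M^*)\,\varepsilon(x_1)\cdots\varepsilon(x_k)
\]
has the same denotation as $M$ in every canonical expansion. Theorem~\ref{thm:walsh} then reduces the number of state variables. If instead $M$ has type $S$, then its normal form is a variable or a constant, since $S$ is the only modal type with target $S$.
\end{proof}

\subsection{Descriptions}

The \emph{description axiom} $\Des_C$ for an atomic type $C$ is
\[
\exists d{:}(C\to T)\to C\ \ \forall x{:}C\ \ \big(d(\lambda y.\,y=x)=x\big).
\]
If $C$ is an entity type, this is a sentence of $\IL$.

\begin{prop}[The case with descriptions]\label{prop:des}\hfill
\begin{enumerate}
\item A model of $\Ty$ which satisfies $\Des_C$ for all atomic $C$ satisfies $\Cod$.
\item If $\M$ satisfies $\Des_E$ for all entity types $E$, then $\M^+$ satisfies $\Des_S$.
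\end{enumerate}
\end{prop}
\begin{proof}
For (1), let $\K$ be such a model, with reduct $\M$. Description operators lift to all types by $d_{A\to B}=\lambda Px.\,d_B(\lambda y.\exists f(Pf\wedge fx=y))$. Hence $\K$ contains every function with a definable graph.

We show by induction on $A$ that $\K(A)=\M^+(A)$, and that some definable map $\kappa_A$ selects a code of each element. This is clear for modal types. Let $A\to B$ be irregular. Each function in $\M^+(A\to B)$ is definable from a code, and so it lies in $\K$. Conversely, let $F\in\K(A\to B)$. Consider the map which sends $\vec a$ to $\kappa_B(F(x))$ if $\vec a\Vdash x$, and to a fixed list if $\vec a$ is not a code. It is definable, uniformly in $F$. So its components lie in $\K$, and hence in $\M$. They form a code $\kappa_{A\to B}(F)$ of $F$.

For (2), fix a state $i_0$. For $P\in\M(S\to T)$, let $d(P)$ be the sole member of $P$ if $P$ is a singleton, and let it be $i_0$ otherwise. Using $\doteq$, the graph of $d$ is defined in $\M$ by some formula $\psi(P,i)$. Then $d$ has the code
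\[
\big(\lambda PU.\,d_E(\lambda y.\exists i(\psi(P,i)\wedge Ui=y))\big)_E.\qedhere
\]
\end{proof}

\section{Collapses and inexpressibility}\label{sec:collapse}

We now thin out the irregular types of a model while keeping its reduct fixed.

\subsection{Closed families}

\begin{defi}[Closed family]\label{def:closed}
A \emph{closed family} in a model $\K$ of $\Ty$ is a choice of subsets $G(A)\subseteq\K(A)$ such that:
\begin{enumerate}
\item $G(A)=\K(A)$ if $A$ is $S$ or if the target of $A$ is an entity type;
\item a term without constants has its denotation in $G$ under any assignment with values in $G$;
\item each $G(A)$ is definable in $\K$.
\end{enumerate}
\end{defi}

\begin{defi}[Collapse]
We define sets $(\K/G)(A)$ together with a relation $x\rhd a$, read ``$x$ induces $a$'', where $x\in G(A)$. At atomic types, $(\K/G)(A)=\K(A)$ and $\rhd$ is identity. An element $f\in G(A\to B)$ induces a function $F$ from $(\K/G)(A)$ to $(\K/G)(B)$ iff $f(x)\rhd F(a)$ whenever $x\rhd a$. The set $(\K/G)(A\to B)$ consists of the functions which are induced.
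\end{defi}

Call a type \emph{first-order} if it is $C_1\to\cdots\to C_k\to S$ with $k\geq 0$ and each $C_j$ atomic.

\begin{prop}\label{prop:collapse}
The collapse $\K/G$ is a model of $\Ty$ with the same reduct as $\K$. Further:
\begin{enumerate}
\item If $A$ is modal or first-order, then $(\K/G)(A)=G(A)$ and $\rhd$ is identity.
\item If $A_1,\ldots,A_k$ are first-order, then each element of $G(A_1\to\cdots\to A_k\to S)$ induces its restriction to arguments from $G$.
\item If $M$ has no constants, and $\rho(x)\rhd\sigma(x)$ for each of its free variables $x$, then $\db{M}_{\K,\rho}\rhd\db{M}_{\K/G,\sigma}$.
\end{enumerate}
\end{prop}
\begin{proof}
By induction on types, every element of the collapse is induced, and nothing induces two elements. Claims (1) and (2) follow by induction from Definition~\ref{def:closed}(1) and the closure of $G$ under application.

Claim (3), including the existence of the right-hand denotation, is proven by induction on $M$. Application is immediate. For $\lambda x.L$, the induction hypothesis shows that $a\mapsto\db{L}_{\K/G,\sigma[x:=a]}$ is defined everywhere. It also shows that this function is induced by $\db{\lambda x.L}_{\K,\rho}$, which lies in $G$ by Definition~\ref{def:closed}(2). The domains are non-empty because constant functions are induced.

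It remains to interpret the constants, which may then be treated as further variables in (3). The constants of the signature have modal types and keep their values. For identity, write $x\sim_Ay$ if $x,y$ induce the same element. As in Lemma~\ref{lem:codes}, one has $f\sim_{A\to B}g$ iff $f,g\in G(A\to B)$ and $f(x)\sim_Bg(y)$ whenever $x\sim_Ay$. So each $\sim_A$ is definable in $\K$, by Definition~\ref{def:closed}(3). Its characteristic function has target $T$ and therefore lies in $G$. It induces the characteristic function of identity on $(\K/G)(A)$.
\end{proof}

\subsection{Inexpressibility}\label{sec:inexp}

Let $\chi$ be the sentence $\exists f{:}T\to S\,(f\top\neq f\bot)$.

\begin{proof}[Proof of Theorem~\ref{thm:inexp}]
Suppose $\Gamma$ implies $\forall i\forall j\,(i\doteq j)$. Then a model of $\Ty$ which satisfies $\Gamma$ has one state, and so it satisfies $\Des_S$ trivially. Proposition~\ref{prop:des}(1) and Theorem~\ref{thm:cod}(2) give expressibility.

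Suppose instead that $\Gamma$ has a separated model $\M$ with at least two states. By Proposition~\ref{prop:des}(2), $\M^+$ satisfies $\Des_S$. Hence it contains a function sending the two truth-values to two given states, and it satisfies $\chi$.

Consider the logical relation on $\M^+$ which is identity at $S$ and which relates all pairs at each entity type. Let $G$ consist of the elements which are related to themselves. The relation is total at every type whose target is an entity type, and it is definable at every type. With the basic lemma, this shows that $G$ is a closed family. But $G(T\to S)$ contains only constant functions. So $\chi$ fails in $\M^+/G$, by Proposition~\ref{prop:collapse}(1). The two models have the same reduct, and so no sentence of $\IL$ agrees with $\chi$ in both.
\end{proof}

\begin{qu}\label{qu:nodes}
If $\Gamma$ is not required to include descriptions, for which $\Gamma$ is every sentence of $\Ty$ expressible in $\IL$?
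\end{qu}

\subsection{Generated families}\label{sec:generated}

Let $\K$ be standard, and let $X$ be a set of elements of pure types. Let $G_X$ consist of the denotations of terms without constants, under assignments whose values are members of $X$, states, or elements whose type has an entity type as target. This is a closed family. Here Definition~\ref{def:closed}(2) holds by substitution, and Definition~\ref{def:closed}(3) holds because $\K$ is standard.

An \emph{$X$-term} is a term all of whose subterms have pure type, and whose constants are names of states and of members of $X$. The next lemma says that the rest of the model contributes nothing at pure types.

\begin{lem}\label{lem:pure}
Each element of $G_X$ of pure type is denoted by a closed $X$-term in long normal form. Each element of $G_X(T\to S)$ is a constant function.
\end{lem}
\begin{proof}
Consider a long normal form of pure type, in which each free variable either has pure type or has an entity type as target. It has the shape $\lambda\vec x.\,yN_1\cdots N_k$, where the $\vec x$ have pure types and $y$ has target $S$. So $y$ has pure type, and hence so do $N_1,\ldots,N_k$. By induction, only variables of pure type occur in the term. This gives the first claim. For the second, apply the same observation to the body of $\lambda p{:}T.\,N$, and conclude that $p$ does not occur in $N$.
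\end{proof}

\section{Finite models}\label{sec:finite}

We represent a word by the existence of a certain function on states. Terms which define this function will correspond to derivations in a rewriting system. Although there are only finitely many states, a term can have any number of bound variables, and these serve as the vertices of a graph which records the derivation.

\subsection{Rewriting systems and graphs}

\begin{defi}[Rewriting system]
A \emph{rewriting system} consists of a finite alphabet $\Sigma$, a letter $h\in\Sigma$, and finitely many \emph{rules} $v\Rightarrow u$, where $v,u$ are non-empty words. The rule rewrites any word $pvq$ to $puq$. A word \emph{halts} if some word derivable from it, in zero or more steps, contains $h$.
\end{defi}

A \emph{graph} is a set of vertices together with a set of labelled edges $(x,a,y)$, where $a\in\Sigma$. For $w=a_1\cdots a_k$, a \emph{$w$-path} is a sequence $x_0,\ldots,x_k$ of vertices such that each $(x_{j-1},a_j,x_j)$ is an edge. A \emph{homomorphism} is a map on vertices which preserves the labelled edges.

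\begin{defi}[The test graph]
The graph $H$ has the $2|\Sigma|+2$ vertices $0$, $s$, and $\ell_a,r_a$ for $a\in\Sigma$. Every triple $(x,a,y)$ is an edge, except for the triples $(\ell_a,a,r_a)$ and $(s,a,s)$.
\end{defi}

\begin{lem}[The test graph detects edges]\label{lem:test}
Let $D$ be a graph without loops, and let $x,y$ be vertices of $D$. If $(\tau x,a,\tau y)$ is an edge of $H$ for every homomorphism $\tau:D\to H$, then $(x,a,y)$ is an edge of $D$.
\end{lem}
\begin{proof}
Suppose $(x,a,y)$ is not an edge. If $x=y$, send $x$ to $s$. If $x\neq y$, send $x$ to $\ell_a$ and $y$ to $r_a$. Send all other vertices to $0$. In both cases this is a homomorphism, and the image of $(x,a,y)$ is not an edge.
\end{proof}

\subsection{Checkers}

Suppose there are at least $4|\Sigma|+7$ states. Fix among them two disjoint copies $H_0,H_1$ of $H$, and three further states $\ok_0,\ok_1,\no$. Two copies are used in order to make individual states useless as parameters.

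\begin{defi}[Checkers and operators]\label{def:checker}
Let $\K$ be a model of $\Ty$ with these states.
\begin{enumerate}
\item A \emph{checker} for a word $w$ of length $k$ is an element $g\in\K(S^{k+1}\to S)$ such that, for $i=0,1$, one has $g\vec x=\ok_i$ whenever $\vec x$ is a $w$-path in $H_i$.
\item Let $v\Rightarrow u$ be a rule, where $v,u$ have lengths $k,l$. An \emph{operator} for the rule is an element $c\in\K((S^{l-1}\to S)\to S^{k+1}\to S)$ such that, for $i=0,1$, one has $cfx_0\cdots x_k=\ok_i$ whenever both of the following hold:
\begin{enumerate}
\item $x_0,\ldots,x_k$ is a $v$-path in $H_i$;
\item $f\vec y=\ok_i$ for all $\vec y$ such that $x_0,\vec y,x_k$ is a $u$-path in $H_i$.
\end{enumerate}
\end{enumerate}
The model \emph{implements} the system if it contains a checker for the word $h$ and an operator for each rule.
\end{defi}

\begin{prop}[From derivations to checkers]\label{prop:pos}
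Suppose $\K$ implements the system. If $w$ rewrites to $w'$ and $w'$ has a checker in $\K$, then so does $w$. Every halting word has a checker in $\K$.
\end{prop}
\begin{proof}
Let $w=pvq$ and $w'=puq$, where $p,v,w$ have lengths $m,k,t$. Let $c$ be an operator for $v\Rightarrow u$, and let $g'$ be a checker for $w'$. Then
\[
\lambda x_0\cdots x_t.\ c\,(\lambda\vec y.\ g'x_0\cdots x_m\,\vec y\,x_{m+k}\cdots x_t)\,x_m\cdots x_{m+k}
\]
is a checker for $w$. For, replacing the $v$-segment of a $w$-path by a $u$-path with the same endpoints gives a $w'$-path.

If the $j$-th letter of a word is $h$, and $g$ is a checker for $h$, then $\lambda\vec x.\,gx_{j-1}x_j$ is a checker for that word. The second claim follows.
\end{proof}

\begin{prop}[From checkers to derivations]\label{prop:neg}
Each standard model with these states has a collapse which implements the system, and in which only halting words have checkers.
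\end{prop}
\begin{proof}
In the standard model, take the checker $g_h$ for $h$ and the operators for the rules which have the value $\no$ whenever Definition~\ref{def:checker} does not prescribe a value. These are well-defined because $H_0,H_1$ are disjoint. Let $X$ be the set of these functions. By Proposition~\ref{prop:collapse}(1)--(2), the collapse along $G_X$ implements the system.

Fix a word $w$. Call a finite graph \emph{sound} if it is acyclic and has two vertices, the \emph{start} and the \emph{end}, such that every edge lies on a path from the start to the end, and the label of every such path is derivable from $w$.

Soundness is preserved by the following \emph{expansion}: given a rule $v\Rightarrow u$ and a $v$-path from $x$ to $x'$, add a $u$-path from $x$ to $x'$ whose interior vertices are new. Indeed, a cycle through the new path would give a cycle through the $v$-path. The new edges lie on a path from the start to the end, because the $v$-path does. Finally, a path from the start to the end which uses a new edge traverses the whole new path, and does so once. Its label is therefore obtained by one rewriting step from the label of an old path.

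\smallskip
\noindent\emph{Claim.} Let $D$ be a sound graph whose vertices are variables of type $S$. Let $t:S$ be an $X$-term in long normal form whose free variables are vertices of $D$. Suppose that, for $i=0,1$ and for every homomorphism $\tau:D\to H_i$, the term $t$ denotes $\ok_i$ under $\tau$. Then $w$ halts.
\smallskip

We prove the claim by induction on $t$, for all $D$ at once. Sending every vertex to the vertex $0$ of $H_i$ gives a homomorphism $\tau_i$. So $t$ is not a variable, since its values lie outside $H_0\cup H_1$. Nor is it the name of a state, since it takes two values. Hence $t$ is one of
\[
g_h\,t_0\,t_1,\qquad c\,(\lambda\vec y.\,t')\,t_0\cdots t_k,
\]
where $c$ is the chosen operator for some rule $v\Rightarrow u$. In the first case, put $v=h$ and $k=1$.

Under any homomorphism into $H_i$, the values of $t_0,\ldots,t_k$ form a $v$-path in $H_i$, for otherwise $t$ would not denote $\ok_i$. In particular, $t_j$ takes a value in $H_0$ under $\tau_0$ and a value in $H_1$ under $\tau_1$. So $t_j$ is not the name of a state. Nor is its head a member of $X$, since all values of such a term lie in $\{\ok_0,\ok_1,\no\}$. Thus each $t_j$ is a vertex of $D$. By Lemma~\ref{lem:test}, these vertices form a $v$-path in $D$.

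In the first case, $D$ has an edge labelled $h$, and so $w$ halts by soundness. In the second case, rename the variables $\vec y$ so that they are not vertices of $D$. Let $D'$ be the expansion of $D$ by the $u$-path $t_0,\vec y,t_k$. A homomorphism $\tau:D'\to H_i$ restricts to a homomorphism on $D$, and so $t$ denotes $\ok_i$ under $\tau$. By the choice of $c$, clause (2b) of Definition~\ref{def:checker} then holds for the value of $\lambda\vec y.t'$. Since $\tau$ maps $t_0,\vec y,t_k$ to a $u$-path in $H_i$, the term $t'$ denotes $\ok_i$ under $\tau$. The induction hypothesis applies to $D'$ and $t'$, and the claim is proven.

Now suppose that $w$ has a checker in the collapse. By Proposition~\ref{prop:collapse}(1) and Lemma~\ref{lem:pure}, it is denoted by a closed $X$-term $\lambda\vec x.\,t$ in long normal form. Apply the claim to $t$ and the graph consisting of the single $w$-path $\vec x$.
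\end{proof}

\subsection{The classes defined by sentences}\label{sec:core}

The signature now consists of finitely many constants of types $S^k\to T$, and structures are finite and non-empty.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
From $\A$ one can compute a sentence which says that the model is bare and that its states form a copy of $\A$. Then $\A$ carries $\varphi$ iff this sentence is consistent with $\varphi$. By completeness, this condition is co-recursively enumerable.

Conversely, let $\mathcal C$ be closed under isomorphism, with recursively enumerable complement. Let $\A$ have $n\geq 2$ elements, and let $<$ be a linear order on it. Let $b=b_0\cdots b_{N-1}$ be the usual binary encoding of $(\A,<)$, so that $1\leq N\leq n^r$ for a fixed $r$. The standard simulation of Turing machines by rewriting \cite{Pos47} gives one rewriting system $R_0$, whose alphabet $\Sigma_0$ contains $0$ and $1$, and two words $p,q$, such that for all $(\A,<)$
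\[
pbq\text{ halts in }R_0\quad\text{iff}\quad\A\notin\mathcal C.
\]

We first arrange that the initial word has a fixed length. Add $d=\lceil\sqrt n\,\rceil$ new letters to serve as digits. For $j<N$, let $\langle j\rangle$ be the numeral for $j$ in base $d$ with exactly $2r$ digits. Add the rules
\[
\langle j\rangle\Rightarrow b_j\langle j+1\rangle\quad(j<N-1),\qquad\quad\langle N-1\rangle\Rightarrow b_{N-1}.
\]
Call the resulting system $R(\A,<)$, and put $w=p\langle0\rangle q$. Then $pbq$ is derivable from $w$. Conversely, in each word derivable from $w$ the digits, if there are any, form a single numeral $\langle j\rangle$. Replacing it by $b_j\cdots b_{N-1}$ turns a derivation from $w$ into a derivation from $pbq$ in $R_0$, with some steps left idle. So $w$ halts in $R(\A,<)$ iff $\A\notin\mathcal C$.

Choose $n_0\geq 2$ such that $4(|\Sigma_0|+\lceil\sqrt n\,\rceil)+7\leq n$ for all $n\geq n_0$. For such $n$, use the order to identify the letters with states, and to place $H_0,H_1,\ok_0,\ok_1,\no$ among the states, in some fixed polynomial-time way. The length of $w$ and the possible lengths of the rules do not depend on $\A$. So all these data are given by finitely many relations on states, of fixed arities, which are computable in polynomial time from $(\A,<)$. By Fagin's theorem \cite{Fag74}, they are uniformly definable by second-order formulas. By Lemma~\ref{lem:fin}, these formulas have their standard meaning in every model with finitely many states.

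In particular, there are formulas $\mathrm{Path}_i(\vec a;\vec x)$ and $\mathrm{Ok}_i(x)$ which say that $\vec x$ is an $\vec a$-path in $H_i$ and that $x$ is $\ok_i$. The existence of a checker for the word $\vec a$ is expressed by
\[
\exists g\,\forall\vec x\ \bigwedge_{i=0,1}\big(\mathrm{Path}_i(\vec a;\vec x)\to\mathrm{Ok}_i(g\vec x)\big).
\]
The existence of an operator for the rule $\vec a\Rightarrow\vec a\,'$ is expressed by
\[
\exists c\,\forall f\,\forall\vec x\bigwedge_{i=0,1}\Big(\mathrm{Path}_i(\vec a;\vec x)\wedge\forall\vec y\,\big(\mathrm{Path}_i(\vec a\,';x_0,\vec y,x_k)\to\mathrm{Ok}_i(f\vec y)\big)\to\mathrm{Ok}_i(cf\vec x)\Big).
\]
Only finitely many types are needed for $c$, and the rules can be quantified over as tuples of states. Hence there is a single sentence $\psi$ which says, in every model with finitely many states:
\begin{quote}
there are at least $n_0$ states, and for some linear order $<$ on them the model implements $R(\A,<)$ and has no checker for $w$.
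\end{quote}

Let $\A$ have at least $n_0$ elements. If $\A\notin\mathcal C$, then $w$ halts whatever the order. By Proposition~\ref{prop:pos}, $\psi$ fails in every model whose states form $\A$. If $\A\in\mathcal C$, then $w$ does not halt. By Proposition~\ref{prop:neg}, $\psi$ holds in a collapse of the bare standard model on $\A$. Finally, take the disjunction of $\psi$ with first-order descriptions of the finitely many isomorphism types in $\mathcal C$ of size less than $n_0$.
\end{proof}

\subsection{Applications}\label{sec:apps}

The first application shows that no translation of $\Ty$ into $\IL$, computable or not, preserves even the modal consequences of a sentence.

\begin{cor}[No modal surrogates]
There is a sentence of $\Ty$ such that no sentence of $\IL$ has the same consequences in the language of $\IL$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:core} in the empty signature to a set $Y$ of sizes which is co-recursively enumerable but not decidable. The resulting sentence implies $\neg\delta_n$ iff $n\notin Y$. For a sentence of $\IL$, the set of $n$ such that it implies $\neg\delta_n$ is decidable, by Theorem~\ref{thm:cons} and the observation after Lemma~\ref{lem:fin}.
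\end{proof}

\begin{cor}[Finite satisfiability]
The set of sentences of $\Ty$ which have a model with all domains finite is $\Sigma^0_2$-complete.
\end{cor}
\begin{proof}
Such a model exists iff the sentence is consistent with some choice of finite sizes for the atomic types. This is a $\Sigma^0_2$ condition.

For hardness, let $W_e$ be the $e$-th recursively enumerable set. Let $Y_e$ consist of those $n\geq 1$ in which the exponent of $2$ is not in $W_e$. Then $Y_e$ is empty if $W_e=\mathbb N$, and it is infinite otherwise. The sentence $\psi$ constructed above for $Y_e$ is computable from $e$, and it has a finite model iff $Y_e$ has a member $\geq n_0$. Finally, $\{e:W_e\neq\mathbb N\}$ is $\Sigma^0_2$-complete.
\end{proof}

\begin{cor}[Incompleteness over a finite domain]\label{cor:goedel}
For every sufficiently large $n$, there is a consistent sentence of $\Ty$ which implies $\delta_n$ and all of whose consistent extensions are undecidable.
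\end{cor}
\begin{proof}
Let $Z_0,Z_1$ be disjoint, recursively enumerable and recursively inseparable. Take a deterministic machine which accepts the members of $Z_0$, rejects the members of $Z_1$, and erases its tape before stopping. Simulate it by rewriting, with final rules which turn the two stopping configurations into the one-letter words $h$ and $h'$. Then add the converse of each rule. By Post's argument \cite{Pos47}, the configuration words together with $h,h'$ are closed under rewriting, and two of them are interderivable iff their forward runs meet. So $h'$ does not halt. The initial configuration $w_e$ on input $e$ is interderivable with $h$ if $e\in Z_0$, and with $h'$ if $e\in Z_1$.

Let $n\geq4|\Sigma|+7$, and use $n$ constants to name the states. Let $\varphi$ say that $\delta_n$ holds, that the constants are distinct, that the model implements the system, and that $h'$ has no checker. This is consistent by Proposition~\ref{prop:neg}. By Proposition~\ref{prop:pos}, $\varphi$ implies that $w_e$ has a checker if $e\in Z_0$, and that it has none if $e\in Z_1$. So any consistent extension separates $Z_0$ from $Z_1$.
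\end{proof}

\noindent In particular, every model of this sentence is finite at each type, but in none of them can the domains be computed from the types.

\section{Two states}\label{sec:two}

With two states there is no room for the test graph. Instead we find a copy of finitary PCF among the functions of type $S\to S\to S$.

\subsection{Finitary PCF and its translation}

The terms of \emph{finitary PCF} are the simply-typed lambda terms over one atomic type $\bool$, with constants $\ttt,\fff,\Omega:\bool$ and $\cond:\bool\to\bool\to\bool\to\bool$. We interpret them in the standard frame $\mathcal P$ over the three-element set $\{\ttt,\fff,\Omega\}$. The value of $\cond\,b\,x\,y$ is $x$, $y$ or $\Omega$, according as $b$ is $\ttt$, $\fff$ or $\Omega$. For closed terms $M,N$ of type $A_1\to\cdots\to A_k\to\bool$, write $M\simeq N$ if $M\vec U$ and $N\vec U$ have the same value for all closed terms $\vec U$.

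\begin{thm}[Loader \cite{Loa01b}]\label{thm:loader}
The relation $\simeq$ is undecidable.\footnote{Loader states the result for the observational ordering, which by the context lemma \cite{Mil77} is tested by closed arguments. The ordering reduces to $\simeq$, since $M$ is below $N$ iff $M\simeq M\sqcap N$. Here $M\sqcap N$ is the term which returns the common value of $M$ and $N$ where they agree, and $\Omega$ elsewhere.}
\end{thm}

\begin{defi}[Translation from finitary PCF to $\Ty$]
Let $\mathbb B$ be $S\to S\to S$, and fix variables $z:S$ and $\nu:\mathbb B\to\mathbb B$. Obtain $\widehat A$ from a type $A$ by replacing $\bool$ with $\mathbb B$. Obtain $\widehat M$ from a term $M$ by making this replacement and putting
\[
\widehat\ttt\equiv\lambda xy.x,\quad\widehat\fff\equiv\lambda xy.y,\quad\widehat\Omega\equiv\lambda xy.z,\quad\widehat\cond\equiv\lambda buvxy.\,b(uxy)(vxy).
\]
Define $r_A:\widehat A\to\widehat A$ by $r_{\bool}\equiv\nu$ and $r_{A\to B}\equiv\lambda fa.\,r_B(f(r_Aa))$. For closed $M:A$, let $M^\nu$ be $r_A\widehat M$. For closed $M,N:A$, let $\vartheta_{M,N}$ be the sentence
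\[
\forall z\,\forall\nu\,\big(\nu\,\widehat\ttt=\widehat\ttt\ \wedge\ \nu\,\widehat\fff=\widehat\fff\ \wedge\ \nu\,\widehat\Omega=\widehat\Omega\ \to\ M^\nu\neq N^\nu\big).
\]
\end{defi}

\noindent The purpose of $\nu$ is to erase the differences between the constant functions in $\mathbb B$. These differences would otherwise reveal the order in which a term evaluates its arguments.

\begin{prop}\label{prop:inequiv}
If $M\not\simeq N$, then $\vartheta_{M,N}$ holds in every model with at least two states.
\end{prop}
\begin{proof}
Fix values of $z,\nu$ which satisfy the antecedent. Consider the logical relation between $\mathcal P(A)$ and the domain of $\widehat A$ which, at $\bool$, relates $\ttt,\fff,\Omega$ to $\widehat\ttt,\widehat\fff,\widehat\Omega$ respectively. The latter three are distinct, since there are at least two states. By inspection $\cond$ is related to $\widehat\cond$, and so each closed term is related to its translation. The identity on $\bool$ is related to $\nu$, and so by induction the identity on $A$ is related to $r_A$. Hence $M\vec U$ is related to $M^\nu\widehat{U_1}\cdots\widehat{U_k}$, and likewise for $N$. If $\vec U$ distinguishes $M$ from $N$, then its translation distinguishes $M^\nu$ from $N^\nu$.
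\end{proof}

\subsection{A model which validates the equivalences}

Let $\K$ be a standard model with at least two states, and let $z_0$ be a state. Let $\nu_0\in\K(\mathbb B\to\mathbb B)$ fix the two projections, and send every other function to the constant function with value $z_0$. Put $X=\{\nu_0\}$.

\begin{prop}\label{prop:equiv}
If $M\simeq N$, then $\vartheta_{M,N}$ fails in $\K/G_X$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:collapse}(2), $\nu_0$ induces its restriction to $G_X(\mathbb B)$. This restriction and $z_0$ satisfy the antecedent of $\vartheta_{M,N}$, and we show that they make $M^\nu=N^\nu$ true. Regard $M^\nu,N^\nu$ as closed $X$-terms, with $z,\nu$ naming $z_0,\nu_0$. By Lemma~\ref{lem:pure}, each possible argument in the collapse is induced by the value of a closed $X$-term. So by Proposition~\ref{prop:collapse}(1) and (3), it suffices to show that $M^\nu\vec V$ and $N^\nu\vec V$ have the same value in $\K(\mathbb B)$, for all closed $X$-terms $\vec V$ of types $\widehat{A_1},\ldots,\widehat{A_k}$.

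We do this by translating $X$-terms back into finitary PCF. Define
\begin{align*}
\inn&\equiv\lambda bxy.\ \cond\,b\,x\,y,\\
\out&\equiv\lambda f.\ \cond\,(f\,\ttt\,\fff)\,\big(\cond\,(f\,\fff\,\ttt)\,\Omega\,\ttt\big)\,\big(\cond\,(f\,\fff\,\ttt)\,\fff\,\Omega\big).
\end{align*}
In $\mathcal P$, the map $\inn$ sends $\ttt,\fff,\Omega$ to the first projection, the second projection, and the constant function with value $\Omega$. The map $\out$ sends the two projections to $\ttt,\fff$, and it sends every constant function to $\Omega$. In particular $\out\circ\inn$ is the identity. For an $X$-term $t$, obtain $t^\circ$ by replacing $S$ with $\bool$, each name of a state with $\Omega$, and $\nu$ with $\lambda f.\,\inn(\out f)$. This translation preserves $\beta\eta$-equality.

\smallskip
\noindent\emph{Claim.} Let $t:S$ be an $X$-term in long normal form whose free variables have type $S$. As functions of these variables, either $t$ in $\K$ and $t^\circ$ in $\mathcal P$ are both the projection onto the same variable, or else $t$ is constant and $t^\circ$ is constantly $\Omega$.
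\smallskip

The claim is clear for variables and names of states. Otherwise $t$ is $\nu(\lambda xy.t')t_1t_2$, and we apply the induction hypothesis to $t'$. If $t'$ is the projection onto $x$, then $t,t^\circ$ have the values of $t_1,t_1^\circ$, and the induction hypothesis for $t_1$ applies. If it is the projection onto $y$, use $t_2$ instead. In the remaining cases, $\lambda xy.t'$ and its translation denote constant functions under every assignment. Then $t$ is constantly $z_0$ and $t^\circ$ is constantly $\Omega$. This proves the claim.

By the claim, a closed $X$-term $W:\mathbb B$ denotes the first projection iff $\out\,W^\circ$ has value $\ttt$, and it denotes the second projection iff $\out\,W^\circ$ has value $\fff$. The value of
\[
M^\nu\vec V=_\beta\nu\big(\widehat M(r_{A_1}V_1)\cdots(r_{A_k}V_k)\big)
\]
is in the range of $\nu_0$. It is therefore determined by the value of $\out(M^\nu\vec V)^\circ$, and the same is true for $N$.

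It remains to compute this value. Extend $\inn,\out$ to closed terms $\inn_A:A\to\widehat A^{\,\circ}$ and $\out_A:\widehat A^{\,\circ}\to A$ by
\[
\inn_{A\to B}\equiv\lambda fa.\,\inn_B(f(\out_Aa)),\qquad\out_{A\to B}\equiv\lambda fa.\,\out_B(f(\inn_Aa)).
\]
By induction, $r_A^\circ$ denotes $\inn_A\circ\out_A$. Consider the logical relation between $\mathcal P(A)$ and $\mathcal P(\widehat A^{\,\circ})$ which at $\bool$ is the graph of $\inn$. A simultaneous induction on $A$ shows that each $a$ is related to $\inn_Aa$, and that $\out_Aa'=a$ whenever $a$ is related to $a'$. Each of the four constants is related to its double translation, and so $M$ is related to $\widehat M^\circ$.

Now put $U_j\equiv\out_{A_j}V_j^\circ$, which is a closed term of finitary PCF. Then $U_j$ is related to $(r_{A_j}V_j)^\circ$. Hence $\widehat M^\circ(r_{A_1}V_1)^\circ\cdots(r_{A_k}V_k)^\circ$ has the value of $\inn(M\vec U)$. It follows that $\out(M^\nu\vec V)^\circ$ has the value of $M\vec U$. The same holds for $N$, with the same $\vec U$. Since $M\simeq N$, the two values agree.
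\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\K$ to be bare with $n$ states. By Propositions~\ref{prop:inequiv} and~\ref{prop:equiv}, the sentence $\vartheta_{M,N}$ holds in all bare models with $n$ states iff $M\not\simeq N$. The first claim then follows from Theorem~\ref{thm:loader}.

For the second claim, consider $\chi\vee\vartheta_{M,N}$, with $\chi$ as in \S\ref{sec:inexp}. Both disjuncts are false in any model with one state, since there each pure type has just one element. So if $M\not\simeq N$, the disjunction is equivalent to the sentence of $\IL$ which says that there are at least two states. If $M\simeq N$, then the disjunction is true in $\K$, because $\chi$ is. But it is false in $\K/G_X$, by Lemma~\ref{lem:pure} and Proposition~\ref{prop:equiv}. These two models have the same reduct, and so in this case it is not equivalent to any sentence of $\IL$.
\end{proof}

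\begin{rem}[Infinite models]
Proposition~\ref{prop:equiv} does not require $\K$ to be finite or bare. So expressibility remains undecidable when it is taken relative to the complete $\IL$-theory of any standard model with at least two states. Axioms of infinity or choice on the modal side do not remove the phenomenon.
\end{rem}

Theorem~\ref{thm:two} gives undecidability from two states onwards, while Corollary~\ref{cor:goedel} gives essential undecidability only for many states. This leaves the following:

\begin{qu}\label{qu:least}
Does Corollary~\ref{cor:goedel} hold for $n=2$?
\end{qu}

\end{document}
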